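# A continuous t-norm is never a proper convex combination of two distinct t-norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsina, Frank and Schweizer asked whether a nontrivial convex combination of two distinct t-norms can be a t-norm. For continuous t-norms the conjectured answer is no. We prove this conjecture with no smoothness or Archimedean hypothesis. As a consequence we determine which weighted power means can turn two distinct continuous t-norms into a t-norm.

## 1. Introduction

A *t-norm* is a commutative, associative, nondecreasing operation on $[0,1]$ with neutral element $1$. Convex combinations preserve every axiom except possibly associativity. Alsina, Frank and Schweizer [1] (see also [2]) asked whether a nontrivial convex combination of two distinct t-norms can ever be a t-norm. There are examples involving discontinuous t-norms, for instance those of Durante and Sarkoci [5]. The conjecture is that there are no continuous examples.

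### Previous results

- Tomás [16] studied the problem under smoothness assumptions.
- Jenei [7] gave a negative answer for left-continuous t-norms that share an involutive level set.
- Ouyang and Fang [12] excluded special pairs of continuous t-norms. Mesiar and Mesiarová-Zemánková [10] studied pairs with a common diagonal.
- Petrík and Sarkoci [14] proved the conjecture for two nilpotent t-norms.
- Petrík [13] proved it for certain pairs of strict t-norms having first partial derivatives along their zero borders.

To my knowledge the conjecture has remained open, even for the arithmetic mean of two strict t-norms.

### New result

**Theorem 1.** *Let $T,T_1,T_2$ be t-norms and let $0<\lambda<1$. If $T$ is continuous and*
$$T=\lambda T_1+(1-\lambda)T_2,$$
*then $T_1=T_2=T$.*

Thus no three distinct continuous t-norms are collinear. In particular, a proper mixture of two distinct associative copulas, for example two Archimedean copulas, is never associative. The theorem allows arbitrary ordinal sums and singular generators. Section 7 treats other means and shows that left-continuity would not suffice.

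### Method

The last step of the proof uses a recursion of the kind studied by Bauza-Llompart, Fernandez-Peralta and Munar [3]. The section $f(x)=T(x,\gamma(x))$ of an Archimedean t-norm along a curve gives a one-variable equation
$$t(f(x))=t(x)+t(\gamma(x))$$
for its generator. This equation propagates the generator recursively from a single interval, and it can be combined with information attached to a level curve.

We study the discrepancy $T_1-T$, comparing its horizontal sections with its sections along the level curves of $T$. The discrepancy turns out to be governed by a function $R$ of one variable, which plays the role of a generator. On a maximal band of level curves carrying a nontrivial discrepancy, we show that $R$ is affine. The two boundary curves of the band give $R(p+d)=R(p)+R(d)$, the horizontal-section case of the equation above. The recursion then makes $R$ linear down to the origin, which forces the discrepancy to vanish. Most of the work lies in constructing and using $R$ without any smoothness. No theorem of [3] is needed.

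Three further debts should be mentioned. Lemma 2 is an order version of the Thomsen closure condition of web geometry, and web-geometric closure conditions were applied to this problem in [14]. Identity (6) has the form of Kolmogorov's reversibility criterion. Extracting regularity from monotonicity is in the spirit of Daróczy and Páles [4].

### Results used

We work with the dual *t-conorms* $S(x,y)=1-T(1-x,1-y)$. They have neutral element $0$ and satisfy $S\ge\max$. Duality preserves convex combinations.

**Structure theorem** (Mostert–Shields [11], Ling [9]; see [8]). *Let $S$ be a continuous t-conorm. Its idempotents form a closed set containing $0$ and $1$. If $e$ is idempotent and $x\le e\le y$, then $S(x,y)=y$. For each component $(e_0,e_1)$ of the set of non-idempotents there is a continuous strictly increasing $h:[e_0,e_1]\to[0,\infty]$ with $h(e_0)=0$ and*
$$S(x,y)=h^{-1}\bigl(\min\{h(x)+h(y),\,h(e_1)\}\bigr)\qquad(x,y\in[e_0,e_1]).$$

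Besides basic Lebesgue theory, we use two classical theorems.

- **Stepanov** [6, 3.1.9]. A real function $F$ on an open subset of $\mathbb R^2$ is differentiable at almost every point $z$ at which $F(z')-F(z)=O(|z'-z|)$ as $z'\to z$.
- **De la Vallée Poussin** [15, Ch. IV]. If $\psi$ is continuous and nondecreasing, the singular part of the measure $d\psi$ is concentrated on the set where $\psi'=+\infty$.

Throughout, "a.e." and "null" refer to Lebesgue measure.

## 2. Preparations

### A consequence of associativity

**Lemma 2.** *Let $S$ be a continuous t-conorm, and let $x\le x'$, $y\le y'$, $z\le z'$ lie in $[0,1]$. The inequalities*
$$S(x',y)<S(x,y'),\qquad S(y',z)<S(y,z'),\qquad S(z',x)<S(z,x')$$
*cannot all hold.*

*Proof.* Suppose they do. By cyclic symmetry, assume that $x'$ is the largest of the six numbers. Then
$$x'\le S(x',y)<S(x,y')\le S(x',x'),$$
so $x'$ lies in a component $(e_0,e_1)$ of non-idempotents. Let $h$ be its generator and put $H(t)=h^{-1}(\min\{t,h(e_1)\})$. Extend $h$ by zero to $[0,e_0]$. The structure theorem gives
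$$\max\{e_0,S(u,v)\}=H(h(u)+h(v))\qquad(u,v<e_1).$$

Let $S(u,v)<S(u',v')$, with all four arguments below $e_1$. If $S(u',v')>e_0$, then $h(u)+h(v)<h(u')+h(v')$, because $H$ is nondecreasing. Otherwise all four arguments are at most $e_0$, and both sums vanish. Since $S(x,y')>x'>e_0$, we obtain
$$
\begin{aligned}
h(x')+h(y)&<h(x)+h(y'),\\
h(y')+h(z)&\le h(y)+h(z'),\\
h(z')+h(x)&\le h(z)+h(x').
\end{aligned}
$$
All terms are finite, so adding gives a contradiction. ∎

### Reduction and notation

Let $S=\lambda S_1+(1-\lambda)S_2$ be the duals of the t-norms in Theorem 1. In either variable, the increments of $\lambda S_1$ and $(1-\lambda)S_2$ are nonnegative and bounded by those of $S$. Hence $S_1$ and $S_2$ are continuous.

Since $S_i(x,x)\ge x$, each idempotent of $S$ is idempotent for both $S_i$. So the three operations agree at $(x,y)$ whenever the closed interval between $x$ and $y$ contains an idempotent of $S$. It remains to treat the squares $[e_0,e_1]^2$, where $(e_0,e_1)$ is a component of non-idempotents of $S$. All three operations restrict to such a square and become continuous t-conorms after an affine rescaling.

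We may therefore assume that $S$ has a generator on all of $[0,1]$. The $S_i$ may still be arbitrary ordinal sums. Let $\psi:[0,L]\to[0,1]$ be the inverse of the generator of $S$, where $0<L\le\infty$. For $p,q\ge0$ with $p+q<L$, define
$$A(p,q)=\lambda S_1(\psi(p),\psi(q)),\qquad B(p,q)=(1-\lambda)S_2(\psi(p),\psi(q)).$$
These functions are continuous, symmetric and nondecreasing, and
$$A(p,q)+B(p,q)=\psi(p+q).\tag{1}$$
The *discrepancy* is
$$D(p,q)=A(p,q)-\lambda\psi(p+q).$$
Wherever $S=1$ we have $S_1=S_2=1$. **It therefore suffices to prove that $D\equiv0$.**

By (1), an increment of $A$, $B$ or $D$ in one variable is bounded in absolute value by the corresponding increment of $\psi(p+q)$. Also
$$D(p,0)=D(0,p)=0,\qquad |D(p,q)|\le1-\psi(p+q).\tag{2}$$
The inequality holds because $\lambda(S_1-S)=\lambda(1-S)-\lambda(1-S_1)$ is a difference of two numbers in $[0,1-S]$.

For a function $F$ of two variables, write $F_w(p)=F(p,w-p)$, $0\le p\le w$, for its section along the level $w$. Put
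$$W=\{w\in(0,L):D_w\not\equiv0\},\qquad Z=(0,L)\setminus W,$$
$$\Delta=\{(p,q):p,q>0,\ p+q<L\}.$$
The set $W$ is open. We must show that it is empty.

**Lemma 3.** *If $\psi$ has a finite derivative at $w\in(0,L)$, then $D_w$ is Lipschitz with constant $\psi'(w)$. Consequently $0<\psi'<\infty$ a.e. on $W$. Moreover, $A$ is differentiable a.e. in $\Delta$.*

*Proof.* Let $p+q=w$, $0<\delta\le q$ and $w+\delta<L$. Both $A(p,q)$ and $A(p+\delta,q-\delta)$ lie below $A(p+\delta,q)$, by at most $\psi(w+\delta)-\psi(w)$. Hence
$$|D_w(p+\delta)-D_w(p)|\le\psi(w+\delta)-\psi(w).$$
Divide a subinterval of $[0,w]$ into $n$ equal parts, sum these estimates, and let $n\to\infty$. This gives the Lipschitz bound. If $\psi'(w)=0$, then $D_w\equiv D_w(0)=0$, so $w\notin W$.

Finally, let $(p,q)\in\Delta$ with $p+q=w$. If $|p'-p|,|q'-q|\le\varepsilon$ and $\varepsilon$ is small, then
$$|A(p',q')-A(p,q)|\le\psi(w+2\varepsilon)-\psi(w-2\varepsilon).$$
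For a.e. $w$ the right side is $O(\varepsilon)$, so Stepanov's theorem applies. ∎

## 3. The share of each summand

Call $(p,q)\in\Delta$ *regular* if, with $w=p+q$, one of the following holds:

- **(a)** $w\in W$, $0<\psi'(w)<\infty$, and $A$ is differentiable at $(p,q)$;
- **(b)** $w\in Z$, and $w$ is a Lebesgue density point of $Z$.

The regular pairs form a symmetric set of full measure in $\Delta$. Define
$$\alpha(p,q)=\frac{\partial_1A(p,q)}{\psi'(p+q)}$$
at pairs of type (a), and $\alpha=\lambda$ at all other points of $\mathbb R^2$. Put $\beta=1-\alpha$. By (1), both functions take values in $[0,1]$.

Exchanging $S_1$ and $S_2$ replaces $(A,\alpha,\lambda,D)$ by $(B,\beta,1-\lambda,-D)$ and preserves regularity. So each statement in this section has a counterpart for $B$ and $\beta$.

For a regular pair $(p,q)$ and $\xi,\eta>0$, we claim that
$$\xi\,\alpha(p,q)<\eta\,\alpha(q,p)\ \Longrightarrow\ A(p+\xi\varepsilon,q)<A(p,q+\eta\varepsilon)\quad\text{for all small }\varepsilon>0.\tag{3}$$
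In case (a), this follows from $\nabla A(p,q)=\psi'(w)\,(\alpha(p,q),\alpha(q,p))$. In case (b), the hypothesis says that $\xi<\eta$. For small $\varepsilon$, the interval $(w+\xi\varepsilon,w+\eta\varepsilon)$ contains two points $w'<w''$ of $Z$. Then
$$A(p+\xi\varepsilon,q)\le A(w'-q,q)=\lambda\psi(w')<\lambda\psi(w'')=A(p,w''-p)\le A(p,q+\eta\varepsilon).$$

**Lemma 4.** *Let $(p,q)\in\Delta$, and let $(p,s)$ and $(s,q)$ be regular. If $\theta>0$ and*
$$\alpha(p,s)\alpha(s,q)<\theta\,\alpha(s,p)\alpha(q,s),\tag{4}$$
*then*
$$A(p+\varepsilon,q)\le A(p,q+\theta\varepsilon)\quad\text{for all small }\varepsilon>0.\tag{5}$$
*Furthermore, whenever all three pairs $(p,q)$, $(p,s)$, $(s,q)$ are regular,*
$$\alpha(p,s)\alpha(s,q)\alpha(q,p)=\alpha(s,p)\alpha(q,s)\alpha(p,q).\tag{6}$$

*Proof.* By (4), $\alpha(s,p)>0$. For $t$ slightly larger than $\alpha(p,s)/\alpha(s,p)$, we have
$$\alpha(p,s)<t\,\alpha(s,p),\qquad t\,\alpha(s,q)<\theta\,\alpha(q,s).$$
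By (3), for all small $\varepsilon>0$,
$$A(p+\varepsilon,s)<A(p,s+t\varepsilon),\qquad A(s+t\varepsilon,q)<A(s,q+\theta\varepsilon).$$
Lemma 2, applied to $S_1$, excludes $A(q+\theta\varepsilon,p)<A(q,p+\varepsilon)$. This proves (5).

Suppose the left side of (6) is smaller than the right side. Then all factors on the right are positive. Take $\theta$ slightly larger than
$$\frac{\alpha(p,s)\alpha(s,q)}{\alpha(s,p)\alpha(q,s)}.$$
Then (4) holds, and $\theta\,\alpha(q,p)<\alpha(p,q)$. By (3), $A(q+\theta\varepsilon,p)<A(q,p+\varepsilon)$ for small $\varepsilon$, contradicting (5). Exchanging $p$ and $q$ excludes the opposite inequality in (6). ∎

We will let $s\to0$ in (6). For this, weak limits are enough.

**Lemma 5.** *Let $s_n\downarrow0$, and suppose that for each $n$ the pair $(p,s_n)$ is regular for a.e. $p\in(0,L-s_n)$. Then $\alpha(\cdot,s_n)\to\lambda$ in the weak-star topology of $L^\infty(0,L)$.*

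*Proof.* Let $\nu=d\psi$. Put $u_n(w)=D(w-s_n,s_n)$ for $s_n\le w<L$, and $u_n(w)=0$ for $0\le w\le s_n$. The increments of $u_n$ are bounded in absolute value by those of $\psi$. Thus $du_n=g_n\,d\nu$ with $|g_n|\le1$.

By continuity and (2), $u_n\to0$ pointwise. So $\int_I g_n\,d\nu\to0$ for each compact interval $I\subset(0,L)$. By density of step functions,
$$\int Fg_n\,d\nu\to0\qquad\text{for every }F\in L^1(\nu).$$

We have $u_n'=g_n\psi'$ a.e. Therefore $g_n(w)=\alpha(w-s_n,s_n)-\lambda$ for a.e. $w\in W$. For $w\notin W$, we have $\alpha(w-s_n,s_n)=\lambda$ by definition.

Choose a Borel set $W_0\subset W$ such that $W\setminus W_0$ is null, $0<\psi'<\infty$ on $W_0$, and the singular part of $\nu$ gives $W_0$ no mass. For $f\in L^1(\mathbb R)$, let $F=f/\psi'$ on $W_0$ and $F=0$ elsewhere. Then $F\in L^1(\nu)$, and
$$\int f(p+s_n)\bigl(\alpha(p,s_n)-\lambda\bigr)\,dp=\int Fg_n\,d\nu\longrightarrow0.$$
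Since $\|f(\cdot+s_n)-f\|_1\to0$, the lemma follows. ∎

**Proposition 6.** *There are a Borel function $r:(0,L)\to[0,1]$ and a symmetric set $G$ of regular pairs, of full measure in $\Delta$, such that for all $(p,q)\in G$,*
$$\alpha(p,q)\,r(p)=\alpha(q,p)\,r(q),\tag{7}$$
$$\alpha(p,q)-\alpha(q,p)=r(q)-r(p),\tag{8}$$
$$\alpha(p,q)=r(q)\quad\text{if }r(p)\ne r(q).\tag{9}$$
*The same identities hold with $(\beta,1-r)$ in place of $(\alpha,r)$.*

*Proof.* By Fubini's theorem there is a sequence $(s_n)$ as in Lemma 5. After passing to a subsequence, $\alpha(s_n,\cdot)$ converges weak-star to a function $r$ with $0\le r\le1$.

If bounded sequences $f_n$ and $g_n$ converge weak-star to $f$ and $g$, then $f_n(p)g_n(q)$ converges weak-star to $f(p)g(q)$ on the product space. Indeed, this is clear for product test functions, and their span is dense in $L^1$. Hence
$$\alpha(p,s_n)\alpha(s_n,q)\to\lambda r(q),\qquad \alpha(s_n,p)\alpha(q,s_n)\to\lambda r(p)$$
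weak-star as functions of $(p,q)$.

On each compact rectangle in $\Delta$, identity (6) holds a.e. with $s=s_n$ once $n$ is large. Passing to the limit and dividing by $\lambda$ gives (7) a.e. The same argument for $\beta$ gives, a.e.,
$$(1-\alpha(p,q))(1-r(p))=(1-\alpha(q,p))(1-r(q)).$$
Let $G$ be the set of regular pairs where both identities hold. Subtracting them gives (8). Substituting (8) into (7) gives
$$(\alpha(p,q)-r(q))(r(p)-r(q))=0,$$
which proves (9). ∎

## 4. A generator for the discrepancy

Define
$$\rho=r-\lambda,\qquad R(p)=\int_0^p\rho,\qquad C(p,q)=R(p+q)-R(p)-R(q).$$
The function $R$ is $1$-Lipschitz, and it is also defined at $L$ if $L<\infty$. For every $w$, the section $C_w$ vanishes at $0$, is $1$-Lipschitz, and satisfies
$$C_w'(p)=r(w-p)-r(p)\quad\text{for a.e. }p\in(0,w).\tag{10}$$

For a.e. $w\in W$, the pair $(p,w-p)$ lies in $G$ for a.e. $p\in(0,w)$. For such $w$, identity (8) gives $D_w'=\psi'(w)C_w'$ a.e. By Lemma 3 we may integrate:
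$$D_w=\psi'(w)\,C_w\qquad\text{for a.e. }w\in W.\tag{11}$$

The following observation supplies the recursion.

**Lemma 7.** *Let $0\le w_0<w_1\le L$ with $w_1<\infty$, and put $d=w_1-w_0$. If $C_{w_0}\equiv0$ and $C_{w_1}\equiv0$, then*
$$R(p+d)=R(p)+R(d)\qquad(0\le p\le w_0).$$

*Proof.* The two hypotheses give
$$R(p+d)=R(w_1)-R(w_0-p)=R(w_1)-R(w_0)+R(p).$$
Taking $p=0$ shows that $R(w_1)-R(w_0)=R(d)$. ∎

Consider the open set
$$V=\{w\in W:C_w\not\equiv0\}.$$

**Lemma 8.** *The set $W\setminus V$ is countable. There is a continuous function $k:V\to(0,\infty)$, equal to $\psi'$ a.e. on $V$, such that*
$$D(p,q)=k(p+q)\,C(p,q)\qquad\text{whenever }p+q\in V.\tag{12}$$

*Proof.* By (11), $W\setminus V$ is null. Suppose it has a non-isolated point $w$. Take $w_0<w_1$ in $W\setminus V$, arbitrarily close to $w$, and put $d=w_1-w_0$. By Lemma 7, the function $R(p)-pR(d)/d$ is $d$-periodic on $[0,w_1]$. It is $2$-Lipschitz and vanishes at $0$, so its absolute value is at most $2d$. Thus $|C(p,q)|\le6d$ for $p+q\le w_1$.

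Letting $w_0,w_1\to w$ gives $C_{w'}\equiv0$ for all $w'<w$. Since $W$ is open, $W\setminus V$ then contains an interval, a contradiction. So $W\setminus V$ consists of isolated points and is countable.

For $w\in V$, choose $p_0\in(0,w)$ with $C_w(p_0)\ne0$. For $w'$ near $w$, set
$$k(w')=D_{w'}(p_0)/C_{w'}(p_0).\tag{13}$$
These local functions are continuous and equal $\psi'$ a.e. by (11), so they agree on overlaps. Identity (12) follows from (11) by continuity. Clearly $k\ge0$. By (12), $k$ cannot vanish, since $V\subset W$. ∎

## 5. Removing the singular part

Almost-everywhere identities do not by themselves control the singular part of $d\psi$. To control it we use (5), which does not require the pair $(p,q)$ to be regular.

**Proposition 9.** *The function $\psi$ is locally absolutely continuous on $W$. On $V$ we have $\psi'=k$ everywhere, and $k$ is locally Lipschitz.*

*Proof.* We first show that, for **every** $w\in V$,
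$$\psi(w+\varepsilon)-\psi(w)=O(\varepsilon)\qquad(\varepsilon\downarrow0).\tag{14}$$

Choose a new sequence $s_n\downarrow0$ such that $(p,s_n)\in G$ for a.e. $p\in(0,L-s_n)$, and such that $r(s_n)$ converges to some $r_0$. Let $E$ be the set of $p\in(0,L)$ with these three properties:

- $(p,s_n)\in G$ for all large $n$;
- $\alpha(p,s_n)>0$ for infinitely many $n$;
- $\beta(p,s_n)>0$ for infinitely many $n$.

For each $N$, the set of $p$ with $\alpha(p,s_n)=0$ for all $n\ge N$ is null, by Lemma 5 and $\lambda>0$. The same holds for $\beta$. So $E$ has full measure.

Fix $w\in V$. Since $C_w$ is nonconstant, (10) gives $p,q\in E$ with $p+q=w$ and $r(p)\ne r(q)$. Label them so that $r(q)\ne r_0$. Choose $s=s_n$ such that
$$(p,s),(q,s)\in G,\qquad r(s)\ne r(q),\qquad \alpha(p,s)>0.$$
By (9), $\alpha(s,q)=r(q)$ and $\alpha(q,s)=r(s)$. Using (7) for the pair $(p,s)$, we get
$$\alpha(p,s)\alpha(s,q)=\alpha(p,s)\,r(q),\qquad \alpha(s,p)\alpha(q,s)=\alpha(p,s)\,r(p).$$
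These two products are different, and exchanging $p$ and $q$ exchanges the two left sides. After such an exchange if necessary, (4) holds for some $\theta\in(0,1)$. Hence, for all small $\varepsilon>0$,
$$A(p+\varepsilon,q)\le A(p,q+\theta\varepsilon).$$

The points $(p+\varepsilon,q)$ and $(p,q+\varepsilon)$ lie on the same level. By (12) and the local boundedness of $k$, there is a constant $K$ such that, for small $\varepsilon$,
$$|A(p+\varepsilon,q)-A(p,q+\varepsilon)|\le K\varepsilon.\tag{15}$$
Therefore $m(\varepsilon)=A(p,q+\varepsilon)-A(p,q)$ satisfies
$$0\le m(\varepsilon)\le m(\theta\varepsilon)+K\varepsilon$$
for all small $\varepsilon>0$. Iterating and using $m(0+)=0$ gives $m(\varepsilon)\le K\varepsilon/(1-\theta)$. By (15), the forward increments of $A$ at $(p,q)$ are $O(\varepsilon)$ in both variables. This conclusion does not depend on the labelling of $p$ and $q$.

The same argument applies to $(B,\beta,1-r)$ at the same pair, with a possibly different $s$. Adding the two estimates and using (1) proves (14).

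By (14) and de la Vallée Poussin's theorem, the singular part of $d\psi$ gives $V$ no mass. It gives the countable set $W\setminus V$ no mass either, since $\psi$ is continuous. So $\psi$ is locally absolutely continuous on $W$.

As $k$ is continuous, $\psi$ is $C^1$ on $V$ with $\psi'=k$. By (1), $D$ is locally Lipschitz where $p+q\in V$. By (13), $k$ is locally Lipschitz. ∎

## 6. Proof of Theorem 1

**Step 1. Outside a null set, $\rho$ takes only countably many values.**

Put $E_a=\{p\in(0,L):\rho(p)=a\}$. Let $\Lambda$ consist of $0$ and all $a$ for which $E_a$ has positive measure. This set is countable.

Suppose that $\{q:\rho(q)\notin\Lambda\}$ has positive measure. Choose $q$ in this set such that $(p,q)\in G$ for a.e. $p\in(0,L-q)$. Since $E_{\rho(q)}$ is null, (9) gives
$$\alpha(p,q)-\lambda=\rho(q)\ne0\qquad\text{for a.e. }p\in(0,L-q).$$
Because $\alpha(p,q)=\lambda$ when $p+q\notin W$, the open set $\{p\in(0,L-q):p+q\in W\}$ is nonempty. Let $I$ be one of its components.

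By Proposition 9 and (1), $D(\cdot,q)$ is locally absolutely continuous on $I$. Its derivative is $\rho(q)\,\psi'(p+q)$ a.e., so it is strictly monotone on $I$ by Lemma 3.

At each end of $I$, either $p\to0$, or $p+q$ tends to a point of $Z$, or $p+q\to L$. In each case $D(p,q)\to0$, by (2) or the definition of $Z$. This contradicts strict monotonicity. Hence $\rho\in\Lambda$ a.e.

Now suppose that $W\ne\emptyset$. Then $V\neq\emptyset$ by Lemma 8. Let $(w_0,w_1)$ be a component of $V$.

**Step 2. The function $k$ is constant on $(w_0,w_1)$, and $w_1<\infty$.**

Write $w=p+q$. Differentiating (12) gives, a.e. in the band $w_0<w<w_1$,
$$\partial_1D(p,q)=k'(w)C(p,q)+k(w)\bigl(\rho(w)-\rho(p)\bigr).$$
By (9), the left side equals $k(w)\rho(q)$ a.e. where $\rho(p)\ne\rho(q)$. So, for a.e. pair in the band with $\rho(p)\ne\rho(q)$,
$$k'(w)\,C(p,q)=k(w)\bigl(\rho(p)+\rho(q)-\rho(w)\bigr).\tag{16}$$

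For every $w\in(w_0,w_1)$, the set
$$P_w=\{p\in(0,w):\rho(p)\ne\rho(w-p)\}$$
has positive measure, and $C_w'\ne0$ a.e. on it. Both facts follow from (10) and $C_w\not\equiv0$.

By Fubini's theorem, for a.e. $w$ equation (16) holds for a.e. $p\in P_w$. Fix such a $w$ and suppose that $k'(w)\ne0$. By Step 1 and (16), $C_w$ takes only countably many values on $P_w$, outside a null set. It is therefore constant on a subset of $P_w$ of positive measure. But a Lipschitz function has derivative zero a.e. on each of its level sets, a contradiction.

Thus $k'=0$ a.e. on $(w_0,w_1)$. Being locally Lipschitz, $k$ equals a constant $\kappa>0$ there. Since $\psi$ is bounded and $\psi'=\kappa$ on this interval, $w_1<\infty$.

**Step 3. The function $R$ is affine on $[w_0,w_1]$.**

Equation (16) now says that
$$\rho(p+q)=\rho(p)+\rho(q)\tag{17}$$
for a.e. pair in the band with $\rho(p)\ne\rho(q)$.

Fix any $w\in(w_0,w_1)$. Since $P_w$ has positive measure, Step 1 gives distinct $a,b\in\Lambda$ with
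$$(\mathbf 1_{E_a}*\mathbf 1_{E_b})(w)>0.$$
This convolution is continuous, because near $w$ it agrees with a convolution of two $L^2$ functions. So it is positive in a neighbourhood of $w$. By (17) and Fubini's theorem, $\rho=a+b$ a.e. near $w$. Thus $R$ is locally affine on $(w_0,w_1)$, and hence affine on $[w_0,w_1]$.

**Step 4. Propagation.**

We claim that $C_{w_j}\equiv0$ for $j=0,1$. This is immediate if $w_j=0$ or $w_j\in W\setminus V$. Otherwise $w_j\in Z$ or $w_j=L$. Then $D$ tends to $0$ as the level tends to $w_j$. Since $C=D/\kappa$ in the band, the claim follows by continuity.

Put $d=w_1-w_0$. By Lemma 7, $\rho(p)=\rho(p+d)$ for a.e. $p\in(0,w_0)$. Finitely many steps of length $d$ carry each such $p$ into $[w_0,w_1)$, where $\rho$ is a.e. constant by Step 3. Hence $\rho$ is a.e. constant on $(0,w_1)$.

So $R$ is linear on $[0,w_1]$, and $C_w\equiv0$ for every $w<w_1$. This contradicts $(w_0,w_1)\subset V$.

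Therefore $W=\emptyset$ and $D\equiv0$. This gives $S_1=S$, and then $S_2=S$. ∎

## 7. Other means, and sharpness

Let $g:[0,1]\to[0,\infty]$ be continuous and strictly decreasing with $g(1)=0$. For $0<\lambda<1$, consider the weighted quasi-arithmetic mean
$$M(u,v)=g^{-1}\bigl(\lambda g(u)+(1-\lambda)g(v)\bigr).$$

**Corollary 10.** *There are distinct continuous t-norms $T_1,T_2$ for which $M(T_1,T_2)$ is a t-norm if and only if $g(0)=\infty$. In particular, such a pair exists for the weighted power mean of real exponent $\tau$ if and only if $\tau\le0$.*

*Proof.* If $g(0)<\infty$, then $1-g/g(0)$ is an increasing homeomorphism of $[0,1]$. Conjugation by it preserves continuous t-norms and turns $M$ into the weighted arithmetic mean. So Theorem 1 applies.

For $g(0)=\infty$ we use a classical construction, which gives the Gumbel–Barnett family for $g(x)=-\log x$ and the Hamacher family for $g(x)=1/x-1$. For $c>0$, let $U_c$ be the strict t-norm with additive generator $\log(1+cg)$. For $x,y>0$,
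$$g(U_c(x,y))=g(x)+g(y)+c\,g(x)g(y).$$
These t-norms are distinct, and $M(U_c,U_{c'})=U_{\lambda c+(1-\lambda)c'}$.

For power means, take $g(x)=1-x^\tau$, $-\log x$ or $x^\tau-1$, according as $\tau>0$, $\tau=0$ or $\tau<0$. ∎

**Remark.** Continuity in Theorem 1 cannot be weakened to left-continuity, as a standard ordinal-sum construction shows. For $0\le c\le1$, let
$$N_c(x,y)=\begin{cases}c\,(x-\tfrac14)_+(y-\tfrac14)_+,&x,y\le\tfrac12,\\ \min\{x,y\},&\text{otherwise.}\end{cases}$$
Elements above $\frac12$ act as identities on $[0,\frac12]$, and any product of three elements of $[0,\frac12]$ is $0$. It follows that each $N_c$ is a left-continuous t-norm. These t-norms form a nondegenerate line segment.
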